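# Strange kinetics: which trajectories can reproduce the density?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bologna, Grigolini and West found that the diffusion equation whose memory kernel is a power-law velocity correlation function disagrees with the corresponding Lévy walk. Later work explained the disagreement within the class of renewal noises. We remove the renewal assumption. For Markov baths obeying detailed balance, with any number of degrees of freedom, we prove that the solution of the equation is a limit of displacement laws if and only if the kernel is exponential. No such bath can therefore produce the superdiffusive scaling law of the equation. Without detailed balance, no stationary velocity reproduces the power-law solution exactly, and for strong enough memory none reproduces its scaling law. In the opposite direction, we construct non-Markov dichotomous noises for which the equation is exact, with every subdiffusive exponent. The forbidden superdiffusive density is the exact counting statistics of a quantum two-valued velocity.

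## 1. Introduction

A reduced equation for a density is normally read as a summary of an ensemble of trajectories. Here we ask whether such an ensemble has to exist. Consider a particle driven by a stationary random velocity,

$$\frac{dx}{dt}=\xi(t),\qquad x(0)=0. \tag{1}$$

For a dichotomous velocity, $\xi=\pm W$, Refs. [1,2] proposed the generalized diffusion equation

$$\frac{\partial\sigma(x,t)}{\partial t}=\int_0^t\Phi(t-t')\,\frac{\partial^2\sigma(x,t')}{\partial x^2}\,dt',\qquad \sigma(x,0)=\delta(x), \tag{2}$$

where $\Phi$ is the velocity correlation function. Bologna, Grigolini and West [2] studied the case

$$\Phi(t)=W^2(1+t/T)^{-\beta},\qquad 0<\beta<1. \tag{3}$$

They found that the solution spreads as $t^{1-\beta/2}$, whereas intermittent trajectories with the same $\Phi$ have the Lévy scaling $t^{1/(1+\beta)}$ [3].

The discrepancy was later traced to the factorization of higher correlation functions assumed in deriving Eq. (2), which fails for non-Poisson renewal noise [4]. These correlation functions are now known to all orders [5]. The strongest result we know is due to Bianucci and Mannella [6]: the telegraph process is the only renewal step noise with an exact second-order closure.

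These results concern renewal noise, and they test identities between correlation functions. They leave open whether some other noise generates the solution of Eq. (2), perhaps only at long times. Failure of factorization does not decide this, because the density involves only time integrals of the correlation functions. A mismatch of moments does not decide it either, because rare events can dominate the moments without affecting the limit law.

We prove four results.

- **A.** Under detailed balance, the solution of Eq. (2) is a limit of displacement laws if and only if $\Phi$ is exponential. This excludes the scaling law of Ref. [2] for every $0<\beta<1$ (Section 3).
- **B.** For every $0<\beta<1$, no process with stationary increments solves Eqs. (2) and (3) exactly (Section 4.1).
- **C.** For $0<\beta\le1/20$, no such process has even the scaling law of that solution (Section 4.2).
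- **D.** Outside the renewal class, Eq. (2) is exact for an infinite family of non-Markov dichotomous noises (Section 5).

## 2. On the time convoluted equation and its solution

This section collects known properties of Eq. (2); see Refs. [2,7,8].

### 2.1 Observation at a random time

After a Fourier transform in $x$, Eq. (2) becomes a Volterra equation with a unique continuous solution $\hat\sigma(k,t)$. We call a nonzero kernel *admissible* if its Laplace transform $\tilde\Phi(s)$ converges absolutely for $s>0$ and $\sigma(\cdot,t)$ is a probability law for every $t$. Then

$$\int_0^\infty e^{-st}\hat\sigma(k,t)\,dt=\frac1{s+k^2\tilde\Phi(s)}. \tag{4}$$

For bounded $\Phi$, iteration of the Volterra equation gives

$$\langle x^{2n};t\rangle=(2n)!\int_{0<t_1<\dots<t_{2n}<t}\ \prod_{i=1}^n\Phi(t_{2i}-t_{2i-1})\,dt_1\cdots dt_{2n}. \tag{5}$$

Since $|\hat\sigma|\le1$, Eq. (4) forces $\tilde\Phi(s)\ge0$. A zero of $\tilde\Phi$ would force $\hat\sigma\equiv1$ and hence $\Phi=0$, so $\tilde\Phi(s)>0$.

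Let $\tau_s$ be an independent exponential time of rate $s$. By Eq. (4), the position at time $\tau_s$ has the Laplace density

$$\tfrac12\kappa\,e^{-\kappa|x|},\qquad \kappa(s)=\sqrt{s/\tilde\Phi(s)}, \tag{6}$$

whose moments satisfy

$$\langle x^2\rangle=2\tilde\Phi(s)/s,\qquad \langle x^4\rangle=6\langle x^2\rangle^2. \tag{7}$$

### 2.2 Positivity and scaling

The kernel (3) is admissible. It is completely monotone, so $1/\tilde\Phi$ is a complete Bernstein function. The geometric mean of two such functions is again one [9]. Hence $\kappa$ is the Laplace exponent of an increasing Lévy process $S_y$. Its passage time $L(t)=\inf\{y:S_y>t\}$ obeys $P(L(\tau_s)>y)=e^{-\kappa y}$. Thus $\sigma(\cdot,t)$ is the law of $\pm L(t)$, with an independent fair sign.

As $s\to0$ we have $\kappa\sim s^\nu/A$, with $\nu=1-\beta/2$ and $A^2=W^2T^\beta\Gamma(1-\beta)$. The rescaled $S_y$ therefore converges to a stable process $S^*_y$ with $\langle e^{-sS^*_y}\rangle=e^{-ys^\nu}$, and

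$$\frac{\pm L(t)}{At^\nu}\ \Longrightarrow\ \pm M,\qquad P(M>y)=P(S^*_y<1). \tag{8}$$

The variable $M$ has the M-Wright law of index $\nu$ [8]. The law of $\pm t^\nu M$ solves Eq. (2) with the admissible kernel $t^{-\beta}/\Gamma(1-\beta)$. This is the fractional diffusion-wave equation.

The density is thus positive and has a single scaling. The question is whether a *stationary* velocity can generate it.

## 3. On baths obeying detailed balance

A *reversible bath* is a stationary Markov process $\omega(t)$, on any state space, whose law is invariant under time reversal. The velocity is any function $\xi(t)=v(\omega(t))$ with locally integrable paths. It need not be dichotomous or have finite moments.

This is the classical meaning of the bath operator of Ref. [2], which has real relaxation rates and orthonormal eigenstates.

The class includes the Lévy walk. Let $\omega=(\lambda,\pm)$ be redrawn at rate $\lambda$, with a fair sign and with the new $\lambda$ taken from the gamma law $\pi$ of shape $\beta+1$ and scale $1/T$. The stationary flux is proportional to $\pi(d\lambda)\pi(d\lambda')$ and is therefore symmetric. The velocity $\pm W$ has the correlation function (3).

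> **Result A.** Let $\Phi$ be admissible. There is a sequence of reversible baths whose displacements $x_n(t)$ converge in law to $\sigma(\cdot,t)$ for every $t>0$ if and only if $\Phi(t)=W^2e^{-\gamma t}$ almost everywhere, with $W>0$ and $\gamma\ge0$.

No relation is assumed between $\Phi$ and the correlation functions of the baths. Sufficiency is classical, since the telegraph process with switching rate $\gamma/2$ solves Eq. (2) exactly.

We prove necessity in three steps. The second uses the familiar idea of reflection positivity: given the present state, the past and the future are independent copies of each other.

### 3.1 Passage to the limit

Let $N_p(t)$ be the $L^p$ norm of a variable with law $\sigma(\cdot,t)$, for $1\le p<\infty$. The pairs $(x_n(u),\,x_n(h)-x_n(u))$ are tight. Minkowski's inequality, applied to a limit point, gives $N_p(h)\le N_p(u)+N_p(h-u)$.

Average this over $0<u<h$, and use Eq. (6) with $s=1/h$ and Jensen's inequality. Since $\tilde\Phi(s)\to0$ as $s\to\infty$, we obtain

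$$N_p(h)\le\frac2h\int_0^hN_p(u)\,du\le C_p\sqrt{h\,\tilde\Phi(1/h)}=o(\sqrt h),\qquad h\to0. \tag{9}$$

Fix three distinct rates and a step $h=1/N$, with $N$ an integer. For the $n$th bath and each of the three rates $s$, define:

- $\mu_s$, the conditional law of $x_n(\tau_s)$ given $\omega(0)$;
- $\mu_s'$, the same function evaluated at $\omega(h)$;
- $Y=x_n(h)$;
- $Z_s$, the displacement at an independent time distributed as $\tau_s$ conditioned on $\tau_s<h$.

Write $\mu$ and $\mu'$ for the two triples of random measures. For bounded continuous $f$, the Markov property gives

$$\int f\,d\mu_s=E\Big[e^{-sh}\!\int f(Y+x)\,\mu'_s(dx)+(1-e^{-sh})f(Z_s)\ \Big|\ \mu\Big]. \tag{10}$$

Detailed balance gives

$$(\mu,Y,\mu')\ \overset{\rm law}{=}\ (\mu',Y,\mu). \tag{11}$$

As $n\to\infty$, the mean of $\mu_s$ converges to the law (6). Random probability measures with tight means are tight. A diagonal argument therefore yields one subsequence along which $(\mu,\mu',Y,Z)$ converges in law for every $N$.

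Equation (11) passes to the limit. So does Eq. (10), as one sees by testing it against bounded continuous functions of $\mu$.

From now on all variables are the limiting ones. They have the following properties:

- The law of $\mu$ does not depend on $h$, and the mean of $\mu_s$ is exactly (6).
- By Jensen's inequality, $m_j=\int x^j\,d\mu_s$ and $m'_j=\int x^j\,d\mu'_s$ lie in every $L^p$.
- By Eq. (9), $\|Y\|_p=o(\sqrt h)$ and $\|Z_s\|_p=o(1)$.

By truncation we may now take $f(x)=x^j$ in Eq. (10). Hölder's inequality shows that every term containing $Z_s$, or at least two factors $Y$, is $o(h)$. For $j\ge1$, with $m_0=m'_0=1$, we get

$$e^{sh}m_j=E\big[m'_j+jYm'_{j-1}\,\big|\,\mu\big]+o(h)\qquad\text{in every }L^p. \tag{12}$$

### 3.2 The fourth moment

Multiply Eq. (12) by $m_i$ and average. With $G_{ij}=\langle m_iYm'_j\rangle$,

$$e^{sh}\langle m_im_j\rangle-\langle m_im'_j\rangle=j\,G_{i,j-1}+o(h). \tag{13}$$

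By Eq. (11), both $G_{ij}$ and the left-hand side are symmetric in $i$ and $j$. Comparing $(i,j)=(1,3)$ with $(3,1)$ gives $G_{03}=3G_{12}+o(h)$. The cases $(0,4)$ and $(2,2)$ then give

$$(e^{sh}-1)\langle m_4\rangle=12\,G_{12}+o(h)=6\big[e^{sh}\langle m_2^2\rangle-\langle m_2m'_2\rangle\big]+o(h).$$

The Schwarz inequality gives $\langle m_2m'_2\rangle\le\langle m_2^2\rangle$. Dividing by $h$ and letting $h\to0$, we find

$$\langle m_4\rangle\ \ge\ 6\langle m_2^2\rangle\ \ge\ 6\langle m_2\rangle^2. \tag{14}$$

By Eq. (7), the two ends are equal. Hence $m_2=2\tilde\Phi(s)/s$ almost surely: the mean square displacement does not depend on the initial state of the bath.

### 3.3 The kernel

Let $a_s=\int x\,d\mu_s$ and $a'_s=\int x\,d\mu'_s$. Since $m_2$ is constant, Eq. (12) with $j=2$ reduces to

$$E[Ya'_s\mid\mu]=h\tilde\Phi(s)+o(h)\qquad\text{in every }L^p. \tag{15}$$

In particular, Eq. (11) gives $\langle Ya_s\rangle=h\tilde\Phi(s)+o(h)$. Multiplying Eq. (12) with $j=1$ by $a_r$ and averaging, we get

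$$e^{sh}\langle a_ra_s\rangle-\langle a_ra'_s\rangle=h\tilde\Phi(r)+o(h). \tag{16}$$

Taking $r=s$ in Eq. (16) gives the first relation below. For $r\neq s$, subtracting the same equation with $r$ and $s$ exchanged, and using Eq. (11), gives the second:

$$\|a'_s-a_s\|_2=O(\sqrt h),\qquad \langle a_ra_s\rangle=\frac{\tilde\Phi(r)-\tilde\Phi(s)}{s-r}. \tag{17}$$

Call the three rates $s,r,u$, and consider

$$\Delta=\big\langle Ya_u\,(a_ra'_s-a_sa'_r)\big\rangle.$$

By Eq. (15),

$$\Delta=h\big[\tilde\Phi(s)\langle a_ua_r\rangle-\tilde\Phi(r)\langle a_ua_s\rangle\big]+o(h).$$

On the other hand,

$$a_ra'_s-a_sa'_r=a_r(a'_s-a_s)-a_s(a'_r-a_r).$$

Apply Hölder's inequality with the $L^2$ norm on the differences and the $L^6$ norm on the other three factors. It gives $\Delta=o(\sqrt h)\,O(\sqrt h)=o(h)$. The square bracket above must therefore vanish.

Inserting Eq. (17) and dividing by $\tilde\Phi(s)\tilde\Phi(r)\tilde\Phi(u)$, we arrive at

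$$\frac{1/\tilde\Phi(u)-1/\tilde\Phi(r)}{u-r}=\frac{1/\tilde\Phi(u)-1/\tilde\Phi(s)}{u-s}. \tag{18}$$

The rates were arbitrary, so $1/\tilde\Phi$ is affine. It is positive for $s>0$ and diverges as $s\to\infty$. Thus $1/\tilde\Phi(s)=(s+\gamma)/W^2$ with $\gamma\ge0$, and Result A is proved.

### 3.4 A gap independent of the bath

> **Corollary.** For each $0<\beta<1$ there is $\delta(\beta)>0$ such that, for every reversible bath and every normalization $b(t)$ regularly varying with index $\nu=1-\beta/2$,
>
> $$\limsup_{t\to\infty}\ \sup_y\big|P(x(t)\le y\,b(t))-P(\pm M\le y)\big|\ \ge\ \delta(\beta). \tag{19}$$

Otherwise there are baths and normalizations $b_n$ for which the left-hand side is less than $1/n$. Choose $t_n$ so large that, for all $t\in[1/n,n]$, both the distance at time $tt_n$ and $|b_n(tt_n)/b_n(t_n)-t^\nu|$ are less than $1/n$.

Then $x_n(tt_n)/b_n(t_n)$ is the displacement of a reversible bath, and it converges in law to $\pm t^\nu M$ for every $t$. The corresponding kernel $t^{-\beta}/\Gamma(1-\beta)$ is not exponential, contradicting Result A.

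## 4. On arbitrary stationary trajectories

We now assume only that $x(t)$ has stationary increments. This covers every stationary velocity, including those generated by Hamiltonian dynamics.

### 4.1 Early time behavior

> **Result B.** Let $\Phi=W^2\phi$, where $\phi$ is twice continuously differentiable on $[0,\infty)$ and $|\phi|\le\phi(0)=1$. If $\phi''(0)>\phi'(0)^2$, no process with stationary increments has one-time laws solving Eq. (2).

For the kernel (3) we have $\phi''(0)-\phi'(0)^2=\beta/T^2$, so all $\beta$ are covered.

Suppose that such a process exists. Equation (5) gives $\langle x^{2n};t\rangle\le(Wt)^{2n}$ for every $n$, so $|x(t)-x(u)|\le W|t-u|$ almost surely. The process therefore has a Lipschitz version, with derivative $Wy(t)$ and $|y|\le1$. The second moments of its increments give $\langle y(t)y(u)\rangle=\phi(|t-u|)$ almost everywhere.

For numbers in $[-1,1]$ one has $|y_1-y_2|\le1-y_1y_2$, and consequently

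$$(1-y_1y_2)(1-y_3y_4)\ \ge\ (y_1-y_2)(y_4-y_3). \tag{20}$$

Take $y_i=y(t_i)$ at four ordered times with successive gaps $a,b,c$. Averaging Eq. (20) gives

$$\begin{aligned}\langle y_1y_2y_3y_4\rangle-\phi(a)\phi(c)\ \ge\ &\phi(a+b+c)+\phi(b)-\phi(a+b)-\phi(b+c)\\&-[1-\phi(a)][1-\phi(c)].\end{aligned}$$

As $a+b+c\to0$, the right-hand side is $ac\,[\phi''(0)-\phi'(0)^2+o(1)]$. The integral of $ac$ over $0<t_1<\dots<t_4<t$ is $t^6/720$. Comparing with Eq. (5), we obtain

$$\langle x(t)^4\rangle-\langle x^4;t\rangle\ \ge\ \frac{W^4}{30}\big[\phi''(0)-\phi'(0)^2\big]\,t^6+o(t^6). \tag{21}$$

The left-hand side was assumed to vanish. This contradiction proves Result B.

### 4.2 Late time behavior

> **Result C.** Let $0<\beta\le1/20$. There is no process with stationary increments for which $x(t)/b(t)$ converges in law to $\pm M$, with $b$ regularly varying of index $\nu=1-\beta/2$.

Suppose that there is one, and let $(U,V)$ be a limit point of $(x(t),\,x(2t)-x(t))/b(t)$. Then $|U|$ and $|V|$ are distributed as $M$, and $|U+V|$ as $2^\nu M$.

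For every $c>0$,

$$|U|+|V|-|U+V|\le2\,(c-|U+V|)_++2\,(|U|-c)_++2\,(|V|-c)_+, \tag{22}$$

where $z_+=\max(z,0)$. Indeed, the left-hand side vanishes when the signs agree, and otherwise it equals $2\,[\max(|U|,|V|)-|U+V|]$. Averaging, with $\epsilon=\beta/2$, gives

$$(1-2^{-\epsilon})\langle M\rangle\le2^\nu\big\langle(2^{-\nu}c-M)_+\big\rangle+2\big\langle(M-c)_+\big\rangle. \tag{23}$$

The Appendix shows that, for $\epsilon\le1/40$ and a suitable $c$, the left-hand side exceeds $0.68\,\epsilon$ while the right-hand side is less than $0.66\,\epsilon$. This proves Result C.

Physically, sub-ballistic spreading requires trajectories to turn back. Those that do so fill the center of the distribution more than Eq. (2) allows.

## 5. On non-Markov noises for which the equation is exact

Results A–C and Ref. [6] might suggest that Eq. (2) is never exact beyond the telegraph process. We now show otherwise.

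> **Result D.** There are stationary dichotomous velocities, with non-exponential correlation function $\Phi$, whose displacement solves Eq. (2) exactly at all times. Every scaling exponent in $(0,1/2)$ occurs.

The trajectory we use is the contour of a critical branching tree, and the decomposition below is the standard spine decomposition of such trees [10]. Our contribution is the link with Eq. (2).

### 5.1 The model and its stationary state

Set $W=1$. Choose rates $r_j\ge0$ for $j\ge1$, and put

$$R_j=\sum_{i\ge j}r_i,\qquad \lambda=\sum_{j\ge1}R_j,\qquad 0<\lambda<\infty.$$

While moving right, the particle reverses at rate $\lambda$ and drops a pile of $j$ mirrors at rate $r_j$. While moving left, it continues until it meets a pile. It is then reflected, and one mirror is removed from the pile.

Give the particle a fair random direction. Independently, place piles of height $j$ on its left as Poisson processes of density $R_j$. We check that this state, seen from the particle, is stationary. Consider a time $dt$, omitting the common factor $1/2$.

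- Left-movers that meet nothing still see a Poisson configuration. A fraction $\sum_jR_j\,dt=\lambda\,dt$ is reflected, and is replaced by right-movers that reverse.
- For right-movers, the gap of length $dt$ behind the particle must contain a uniformly placed pile of height $j$ with probability $R_j\,dt$. Drops supply $r_j\,dt$, and reflections on piles of height $j+1$ supply $R_{j+1}\,dt$. Their sum is $R_j\,dt$.
- That gap is empty with probability $1-(\lambda+\sum_jr_j)\,dt+R_1\,dt=1-\lambda\,dt$, as required.

The law thus changes by $O(dt^2)$ in total variation. Markov evolution contracts that distance, so the law is invariant.

### 5.2 The exact density

An *excursion* is the motion of a right-mover until it first returns to its starting point. It does not depend on the piles already present. Weight an event at time $t$ by $e^{-st}$, and let $w(s)\in(0,1)$ be the mean weight of the end of an excursion.

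Let $g(y)$ be the mean weighted number of rightward passages at distance $y$ during an excursion. A pile of height $j$ dropped on the first run launches $j$ further excursions, with additional weights $w,\dots,w^j$. Hence

$$g(y)=e^{-(s+\lambda)y}+\Big(\sum_jR_jw^j\Big)\int_0^ye^{-(s+\lambda)z}g(y-z)\,dz.$$

Summing over generations of excursions gives

$$g(y)=e^{-\kappa y},\qquad \kappa=s+\sum_jR_j(1-w^j). \tag{24}$$

Each rightward passage is followed, one excursion later, by a leftward passage. The weighted time spent per unit length at distance $y$ is therefore $(1+w)e^{-\kappa y}$. Its integral must equal $(1-w)/s$, so

$$\kappa\,(1-w)=s\,(1+w). \tag{25}$$

Now start from the stationary state. With probability $1/2$ the particle first makes an excursion from the origin. It then works its way left, and each initial pile of height $j$ contributes a factor $w^j$. By the Poisson formula, the first arrival at $-y$ has mean weight $\frac12(1+w)e^{-\kappa y}$, with the *same* $\kappa$ as in Eq. (24).

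The initial piles launch excursions with a further weight, per unit length,

$$\Theta=\sum_jR_j(1+w+\dots+w^{j-1})=\frac{\kappa-s}{1-w}.$$

The Laplace transform of the displacement density is therefore

$$\tilde p(x,s)=\frac{1+w}2\,e^{-\kappa|x|}+\frac{(1+w)^2\,\Theta}2\int_{\max(0,-x)}^\infty e^{-\kappa y}e^{-\kappa(x+y)}\,dy. \tag{26}$$

The first term comes from the initial excursion when $x>0$ and from the first passage when $x<0$. The integral equals $e^{-\kappa|x|}/2\kappa$ for either sign of $x$. Normalization then gives $s\tilde p=\frac12\kappa e^{-\kappa|x|}$.

This is Eq. (6), so $p$ solves Eq. (2) with $\tilde\Phi=s/\kappa^2$. The kernel is the true correlation function, because the mean square displacement of a stationary velocity determines that function through the first relation in Eq. (7).

Equation (25) gives

$$1/\tilde\Phi(s)=s+2\Theta(s). \tag{27}$$

Since $w$ decreases strictly with $s$, the kernel is exponential only when all piles have height one.

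Finally, take $R_j\sim Cj^{-1-\alpha}$ with $0<\alpha<1$. As $s\to0$, Eqs. (24) and (25) give $w\to1$ and $\kappa\sim C'(1-w)^\alpha$, and hence $\kappa\sim C''s^{\alpha/(1+\alpha)}$. Here $\kappa$ is the Laplace exponent of the leftward passage times, so the argument of Section 2.2 applies. The scaling exponent is $\alpha/(1+\alpha)$, which covers $(0,1/2)$. Result D is proved.

## 6. First consequence: the nature of the conflict

Reference [2] contrasts trajectory randomness with the action of infinitely many degrees of freedom, and suggests that Eq. (2) better suits the latter. Result A shows that, under detailed balance, no number of classical degrees of freedom produces the superdiffusive density.

The obstruction lies in the shape of the distribution. The exponent $1-\beta/2$ is attainable: take the sign of a superposition of Ornstein–Uhlenbeck modes with correlation tail $t^{-\beta}$. This is a reversible dichotomous velocity with that exponent, and its limit law is Gaussian [11].

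For a single reversible bath with bounded velocity, Eq. (9) can be replaced by $|x(h)|\le{\rm const}\cdot h$. The argument of Section 3 then shows that

$$\langle x(\tau_s)^4\rangle\ge6\,\langle x(\tau_s)^2\rangle^2,$$

with equality for all $s$ only if the correlation function is exponential. Equation (2) imposes this equality for every kernel.

Section 5 also shows that factorization is not necessary for Eq. (2) to hold. For $\xi=\pm1$, setting the two middle times equal in a factorized four-time correlation gives $\Phi(a+c)=\Phi(a)\Phi(c)$. The mirror noise violates this relation and still solves the equation.

## 7. Second consequence: the border between quantum and classical physics

Reference [2] conjectured that the conflict might help to locate this border. We can give one precise version of that idea, using the Clifford algebra construction familiar from Tsirelson's work [12].

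Write $\Phi(t)=W^2(f,O_tf)$, where $f$ is a unit vector of a real Hilbert space and $O_t$ is an orthogonal group. Bochner's theorem allows this for every continuous correlation function. Let $\gamma(g)$ be Majorana operators, with

$$\gamma(g)\gamma(g')+\gamma(g')\gamma(g)=2(g,g').$$

The free-fermion velocity $\hat\xi(t)=W\gamma(O_tf)$ has eigenvalues $\pm W$. In the normalized trace state it is stationary, with correlation function $\Phi$.

The counting statistics [13] of $\int_0^t\hat\xi\,dt'$ has characteristic function ${\rm tr}\,\rho$, where

$$\frac{\partial\rho}{\partial t}=\frac{ik}2\big[\hat\xi(t)\rho+\rho\,\hat\xi(t)\big],\qquad\rho(0)=1. \tag{28}$$

Extend $\gamma$ linearly, and the scalar product bilinearly, to complex vectors. Equation (28) is then solved by $\rho=\hat\sigma+\gamma(g)$, with

$$\frac{\partial\hat\sigma}{\partial t}=ikW\,(O_tf,g),\qquad\frac{\partial g}{\partial t}=ikW\hat\sigma\,O_tf. \tag{29}$$

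Here ${\rm tr}\,\rho=\hat\sigma$, and eliminating $g$ gives exactly the Fourier transform of Eq. (2).

For the kernel (3), this quantum velocity passes two usual tests of classicality. Its counting statistics is a positive probability at every time, by Section 2.2. Its two-time correlations are those of a Lévy walk, so they satisfy the ordinary Leggett–Garg inequalities [14]. Nevertheless, by Result B, no stationary classical velocity has the same displacement laws.

## 8. Concluding remarks

Equation (2) was introduced to describe Lévy diffusion [1], was found to contradict it [2], and was shown to rest on a closure that non-Poisson renewal noise does not satisfy [4–6]. We have classified the kernels it allows under detailed balance, including all limits in law. We have also excluded its exact power-law solution for every stationary classical velocity, and found non-renewal noises for which it is exact.

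The subdiffusive and superdiffusive cases differ. Grey Brownian motion is known to realize the time-fractional diffusion equation with stationary increments when $\nu\le1/2$ [8]. Result C shows that no construction can do so throughout $1/2<\nu<1$.

We have not settled whether a bath violating detailed balance can have the scaling law (8) when $1/20<\beta<1$, and we do not claim that $1/20$ is optimal. The case $\beta=2/3$ shows that the question is delicate. There the true self-repelling motion has a version with stationary increments whose law is a nontrivial scale mixture of the laws (8) [15].

## Appendix: bounds on the M-Wright law

Let $\nu=1-\epsilon$ with $0<\epsilon\le1/40$. The mean of $M$ is $1/\Gamma(1+\nu)\ge1$, and its density is [8]

$$M_\nu(x)=\frac1\pi\sum_{n\ge1}\frac{\Gamma(\nu n)}{\Gamma(n)}\,\sin(\pi\epsilon n)\,x^{n-1}. \tag{A-1}$$

The left-hand side of Eq. (23) is thus at least $\epsilon\ln2\,(1-\frac12\epsilon\ln2)>0.68\,\epsilon$.

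The first term of Eq. (A-1) equals $\epsilon/\Gamma(1+\epsilon)$. Convexity gives $\Gamma(1+\epsilon)\ge1-0.578\,\epsilon$, so this term is at most $1.015\,\epsilon$. For $n\ge2$ we have $\Gamma(\nu n)\le\Gamma(n)$ and $|\sin(\pi\epsilon n)|\le\pi\epsilon n$. Hence $M_\nu(x)\le1.015\,\epsilon/(1-x)^2$ on $[0,1)$, and

$$\langle(a-M)_+\rangle\le1.015\,\epsilon\,[-\ln(1-a)-a],\qquad0<a<1. \tag{A-2}$$

For the upper tail, Eq. (8) and Markov's inequality give

$$P(M>x)\le\inf_{s>0}e^{s-xs^\nu}=e^{-z(x)},\qquad z(x)=\frac\epsilon\nu\,(\nu x)^{1/\epsilon}.$$

Choose $c$ so that $z(c)=3$. The function $z$ is convex and $z'(c)=3/(\epsilon c)$, so

$$\langle(M-c)_+\rangle\le\epsilon\,c\,e^{-3}/3. \tag{A-3}$$

Moreover,

$$\ln c=\epsilon\ln(3/\epsilon)-\nu\ln\nu\le\epsilon\,[1+\ln(3/\epsilon)]\le\frac{1+\ln120}{40}<0.1447.$$

Thus $c<1.156$, and $a=2^{-\nu}c<0.59$, which gives $-\ln(1-a)-a<0.302$. By Eqs. (A-2) and (A-3), the right-hand side of Eq. (23) is at most

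$$\epsilon\,\big[\,2(1.015)(0.302)+2(1.156)\,e^{-3}/3\,\big]<0.66\,\epsilon.$$
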